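\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\def\bbR{\mathbb{R}}
\def\bbT{\mathbb{T}}
\def\dd{\mathrm{d}}
\def\supp{\operatorname{supp}}
\def\Sol{\mathfrak{Sol}}
\def\GG{\mathsf{G}}
\def\UU{\mathcal{U}}

\title{The critical dimension for the Cauchy problem of\\ scalar field theories with bounded interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the spacetime dimensions in which boundedness of the interaction guarantees a well-posed Cauchy problem for $\square\Phi+\rho(\Phi)=0$, for smooth fields or equivalently in the Cahiers topos. If all derivatives of $\rho$ are bounded, as for the sine-Gordon model, we prove well-posedness on every globally hyperbolic spacetime of dimension $m\leq 11$. The proof applies to systems and settles the case of ten space dimensions, which the results of Brenner--von Wahl and Tao left open. The bound is optimal already for one real field: we construct a compactly supported smooth $\rho$ for which smooth solutions break down on Minkowski spacetime in every dimension $m\geq 12$.
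\end{abstract}

\tableofcontents

\section{Introduction and summary}

The phase space of a classical field theory is the space of smooth solutions of its field equation. Benini and Schenkel \cite{BS} realized this space as an object $\Sol(M)$ of the Cahiers topos for the equation
\begin{equation}\label{eom}
\square_M\Phi+\rho\circ\Phi=0
\end{equation}
of a real scalar field on a globally hyperbolic spacetime $M$, and they associated a Poisson algebra to it. Their construction needs no analysis. To establish further properties, however, one has to know whether $\Sol(M)$ is isomorphic to the space of initial data. They formulated this Cauchy problem and left it for future work. Their guiding examples are $\Phi^4$-theory and the sine-Gordon model.

The answer depends on the dimension $m=d+1$ of $M$. For polynomial interactions, singularities can form when the growth of $\rho$ is not controlled by the energy. For real fields with positive potential this was proved recently in \cite{CIP,SWZ}; in particular, \cite{CIP} covers $\Phi^4$-theory for $m\geq10$. For bounded interactions such as $\rho=\sin$, finite energy solutions exist globally in all dimensions, and the question is whether they stay smooth. On Minkowski spacetime, Brenner and von Wahl \cite{BvW} proved in 1981 that they do if $d\leq9$. Tao \cite{Tao} constructed a system of two fields, with bounded smooth non-linearity, that develops singularities for $d\geq11$. These results leave two questions about the threshold: 1.)~What happens for $d=10$? This is stated as an open problem in \cite{Tao}, and we know of no later progress on it. 2.)~Is the threshold the same for a single real field?

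We answer both questions. Call a smooth function $\rho:\bbR\to\bbR$ \emph{tame} if $\rho^{(j)}$ is bounded for every $j\geq1$. Theorems \ref{thm:regular} and \ref{thm:blowup} show that the following statements are equivalent:
\begin{itemize}
\item[(a)] $m\leq11$.
\item[(b)] The Cauchy problem for \eqref{eom} is well-posed for every tame $\rho$ on every globally hyperbolic spacetime of dimension $m$.
\item[(c)] It is well-posed for every $\rho\in C_c^\infty(\bbR)$ on $m$-dimensional Minkowski spacetime.
\end{itemize}

Both proofs are guided by the following heuristic picture, which goes back to \cite{Tao}. Suppose the field has amplitude $A\gg1$ in a region of size $1/N$. Then $\rho(\Phi)$ varies at the higher frequency $N'=AN$. It radiates a wave which may focus with an amplitude $A'=N^{-2}A^k$, where $k$ measures the efficiency of the process. A relation $A=N^\alpha$ can reproduce itself only if $\alpha^2-(k-1)\alpha+2\leq0$, which requires
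\begin{equation}
k\geq1+2\sqrt2=3.828\ldots~.
\end{equation}

For $d=10$, energy and Strichartz estimates give $k=4$, which is too large to prove regularity. These estimates allow all of the source to lie within one wavelength of a light cone, which is impossible for a bounded source spread over cubes of size $1/N$. Counting such cubes gives a second estimate with $k=7/2$, but with a worse dependence on the number of cubes. We combine the two estimates and reach $k=3.82$.

For $d=11$, a level set of the field that touches a backward light cone to order six radiates with $k=23/6=3.833\ldots$. We choose $\rho$ such that the radiated pulse has again a contact of order six. The parameters that unfold one contact control the next one, and a degree argument produces data for which this continues forever. The use of radial waves, Huygens' principle and doubly exponential scales follows \cite{Tao}. There the non-linearity is designed anew at each scale, whereas here one scalar function serves at all scales.

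The paper is organized in the following way. Section \ref{sec:prelim} reduces well-posedness in the Cahiers topos to a regularity problem on a torus. Section \ref{sec:linear} provides the linear estimates, and Section \ref{sec:regular} proves well-posedness for $m\leq11$. Section \ref{sec:radial} collects formulas for radial waves, which are used in Section \ref{sec:blowup} to prove breakdown for $m\geq12$. Section \ref{sec:conclusion} comments on what remains open. The interaction of our counterexample is constructed in Appendix \ref{app}.

\section{\label{sec:prelim}Preliminaries}

The reductions in this section are standard. We use the global theory of linear normally hyperbolic equations \cite{BGP} and the local theory of semilinear wave equations \cite{Sogge} without further comment. Cauchy surfaces are smooth and spacelike, and $\square=\partial_t^2-\Delta$ on Minkowski spacetime.

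\paragraph{Well-posedness:}
Following \cite[Section 8]{BS}, the Cauchy problem is well-posed on $M$ if $\mathrm{data}_\Sigma:\Sol(M)\to R^\Sigma\times R^\Sigma$ is an isomorphism in the Cahiers topos for each Cauchy surface $\Sigma$. Explicitly, for every manifold $X$ and every Weil algebra $W$, each pair of data in $C^\infty(X\times\Sigma)\otimes W$ must come from exactly one solution in $C^\infty(X\times M)\otimes W$.

It suffices to prove existence when $X$ is a point and $W=\bbR$. Uniqueness and finite propagation speed hold because the difference of two smooth solutions solves a linear equation.

For smoothness in $x\in X$, let $\Phi_0$ be the solution for $x=x_0$ and let $K\subseteq M$ be compact. Choose $\chi\in C_c^\infty(M)$ equal to $1$ near the compact sets $J^\mp(K)\cap J^\pm(\Sigma)$, and consider
\begin{equation}
\big(\square_M+\rho'(\Phi_0)\big)\Psi=-\chi\,\big(\rho(\Phi_0+\Psi)-\rho(\Phi_0)-\rho'(\Phi_0)\Psi\big)~,
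\end{equation}
with the difference of the data at $x$ and $x_0$ as initial condition. For large $s$, the implicit function theorem in $H^s$ of a neighborhood of $\supp\chi$ gives a solution that depends smoothly on $x$ near $x_0$. By uniqueness, $\Phi_0+\Psi$ is the solution for the parameter $x$ near $K$. Since $x_0$, $K$ and $s$ are arbitrary, the solutions are jointly smooth.

Finally, let $I$ be the maximal ideal of $W$. Lifting a solution from $W/I^j$ to $W/I^{j+1}$ amounts to solving inhomogeneous linearized equations with smooth parameters. These have unique smooth solutions, and $I$ is nilpotent.

\paragraph{Localization:}
By \cite{BeSa} we may write $M=\bbR\times\Sigma$ with metric $\beta\,\dd t^2-h_t$, where $\Sigma=\{t=0\}$ and all slices are Cauchy surfaces. By a \emph{model} we mean a metric of this form on $\bbR\times\bbT^d$ that is the flat product metric for large $|t|$.

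Suppose that on every model all smooth data on a time slice have global smooth solutions. Then the same is true on $M$. Indeed, for $p\in I^+(\Sigma)$ the compact set $K=J^-(p)\cap J^+(\Sigma)$ is covered by finitely many charts that embed into models, preserving the metric and $t$. There is an $\epsilon>0$ such that, for each $q\in K$, one of these charts contains $J^-(q)\cap\{t\geq t(q)-\epsilon\}$. We can therefore construct the solution on $I^-(p)\cap J^+(\Sigma)$ in finitely many time steps of length $\epsilon$, patching by uniqueness. The past of $\Sigma$ is treated in the same way.

For $d<10$ we may multiply a model by a flat torus on which the data do not depend. Hence only models with $d=10$ have to be considered.

\section{\label{sec:linear}Linear estimates in ten space dimensions}

Fix a model with $d=10$ and a time interval $[0,T)$, where $T\leq1$ is small in terms of the metric. Let $\GG f$ be the solution of $\square v=f$ with zero data at $t=0$. The letters $N,\lambda,\mu$ denote dyadic numbers $\geq1$. We write $\Pi_\lambda$ for the spatial Littlewood--Paley projections, and $\widetilde\Pi_\lambda$ for slightly wider ones with $\widetilde\Pi_\lambda\Pi_\lambda=\Pi_\lambda$. We normalize mixed norms by
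\begin{equation}
\|v\|_{q,r;\lambda}:=\lambda^{1/q+10/r}\,\|v\|_{L^q_tL^r_x}~,
\end{equation}
so that a bump of height one and spacetime size $1/\lambda$ has norm about one.

\paragraph{Energy and Strichartz estimates:}
For all real $s$, and for $2\leq q,r\leq\infty$ with $2/q+9/r\leq9/2$, we have
\begin{align}
\|\GG f\|_{L^\infty H^{s+1}}&\lesssim\|f\|_{L^1H^s}~,\label{energy}\\
\|\GG\widetilde\Pi_\lambda f\|_{q,r;\lambda}&\lesssim\lambda^4\,\|f\|_{L^1L^2}~.\label{strichartz}
\end{align}
The second inequality is the Strichartz estimate for smooth coefficients, see \cite{MSS,KT,Tataru}.

\paragraph{Sources supported on cubes:}
Let $N\leq\lambda$ and $w\geq1$. Suppose that $|f|\leq1$ and that, for each $t$, the function $f(t,\cdot)$ is supported in $O(w)$ cubes of side $1/N$. We claim that
\begin{equation}\label{cubes}
\|\GG\widetilde\Pi_\lambda f\|_{L^\infty_{t,x}}\lesssim N^{-2}\,(\lambda/N)^{7/2}\,w^{11/18}~.
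\end{equation}

Lift to $\bbR^{10}$ and use the Lax parametrix \cite{SoggeFIO}. Up to a negligible error, the kernel $K(t,x;t',y)$ of $\GG\widetilde\Pi_\lambda$ is a sum of two integrals
\begin{equation}
\lambda^9\int e^{i\lambda\,((x-y)\cdot\zeta+(t-t')\varphi_\pm)}\,a_\pm\,\dd\zeta~.
\end{equation}
Here the $a_\pm$ are uniformly smooth and supported in $|\zeta|\sim1$. The functions $\varphi_\pm(t,t',x,\zeta)$ are homogeneous of degree one in $\zeta$, and their Hessians in $\zeta$ have rank nine because $T$ is small. Put $s=|t-t'|+1/\lambda$. Stationary phase in the angular variables and integration by parts in $|\zeta|$ give the usual bound
\begin{equation}
|K|\lesssim\lambda^{9/2}\,s^{-9/2}\,\big(1+\lambda\operatorname{dist}(y,\Gamma)\big)^{-20}~.
\end{equation}
The set $\Gamma$ is the section at time $t'$ of the past light cone of $(t,x)$. It is a dilate by $|t-t'|$ of a uniformly smooth convex hypersurface. The last factor thus has integral $O(s^9/\lambda)$ over all $y$, and $O(N^{-9}/\lambda)$ over one cube. Consequently, the left-hand side of \eqref{cubes} is bounded by a multiple of
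\begin{equation}
\lambda^{7/2}\int_0^\infty s^{-9/2}\min\big(s^9,wN^{-9}\big)\,\dd s\lesssim\lambda^{7/2}\,\big(w^{1/9}/N\big)^{11/2}~,
\end{equation}
which proves the claim.

\section{\label{sec:regular}Well-posedness in dimension at most eleven}

Let $\rho$ be tame, and let $u$ be a smooth solution of \eqref{eom} on $[0,T)\times\bbT^{10}$ for some model. We shall show that $u$ is bounded. Moser's inequality and Gronwall's lemma then bound all Sobolev norms, so that $u$ extends beyond $T$. After moving the initial time, we may assume that $T$ is as small as in Section \ref{sec:linear}. Since $\rho$ is Lipschitz, \eqref{energy} gives $u\in L^\infty H^1$. The decimal exponents below are exact rational numbers.

\paragraph{Two growth exponents:}
Put $(q_0,r_0)=(2.15,\,2.53)$ and note that $2/q_0+9/r_0<9/2$. We define two norms as the maximum of $\|v\|_{q,r;N}$ over the following pairs $(q,r)$:
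\begin{align*}
\|v\|_{E,N}&:\quad(\infty,2),\ (2,8/3),\ (2,4),\ (q_0,r_0),\ (\infty,\infty)~,\\
\|v\|_{B,N}&:\quad(q_0/0.64,\ r_0/0.64),\ (\infty,\infty)~.
\end{align*}
The estimate \eqref{strichartz} applies to all pairs in the first line, and H\"older's inequality gives
\begin{equation}\label{holder}
\|v\|_{B,N}\leq\|v\|_{E,N}^{0.64}\,\|v\|_{L^\infty}^{0.36}~.
\end{equation}
With $u_N=\Pi_Nu$, set
\begin{equation}
e:=\limsup_{N\to\infty}\frac{\log\|u_N\|_{E,N}}{\log N}~,\qquad
b:=\limsup_{N\to\infty}\frac{\log\|u_N\|_{B,N}}{\log N}~.
\end{equation}

The function $u+\GG\rho(u)$ is smooth up to $t=T$. By \eqref{energy} and Bernstein's inequality, the terms $\Pi_\mu\GG\Pi_\lambda\rho(u)$ with $\lambda\notin[\mu^{1-\epsilon},\mu^{1+\epsilon}]$ sum to $O(\mu^{-\infty})$ in all our norms, for any $\epsilon>0$. Hence $e$ and $b$ are at most the corresponding growth exponents of $\GG\Pi_\lambda\rho(u)$ in the norms $\|\cdot\|_{E,\lambda}$ and $\|\cdot\|_{B,\lambda}$. In particular, $b\leq e\leq4$.

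If $b<0$, then $u$ is bounded. We assume $b\geq0$ and derive a contradiction.

\paragraph{Decomposition of the interaction:}
Fix a small $\epsilon>0$. For large $\lambda$ choose a dyadic $\Lambda\sim\lambda^{1-\epsilon}$. The symbol $\lessapprox$ allows for a factor $C_\epsilon\lambda^{C\epsilon}$, with $C$ independent of $\epsilon$.

We have $\|\rho(u)-\rho(u_{\leq\Lambda})\|_{L^\infty L^2}\lesssim\|u_{>\Lambda}\|_{L^\infty L^2}\lessapprox\lambda^{e-5}$. By \eqref{strichartz}, this difference contributes $\lessapprox\lambda^{e-1}$ to both norms of $\GG\Pi_\lambda\rho(u)$. It remains to study $f:=\Pi_\lambda\rho(u_{\leq\Lambda})$.

Let $u_N^*$ be the spatial convolution of $|u_N|$ with $N^{10}(1+N|x|)^{-11}$. Its mixed norms are bounded by multiples of those of $u_N$. Moreover,
\begin{equation}\label{slow}
|\nabla^ju_N|\lesssim N^ju_N^*~,\qquad u_N^*(t,y)\leq(1+N|x-y|)^{11}\,u_N^*(t,x)~.
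\end{equation}
Put $G=\sum_{N\leq\Lambda}Nu_N^*$. Tameness and the chain rule give $|\nabla^j\rho(u_{\leq\Lambda})|\lesssim G\,(G+\Lambda)^{j-1}$ for $j\geq1$. We may write $\Pi_\lambda$ as $\lambda^{-j}\nabla^j$ followed by convolution with a rapidly decaying kernel at scale $1/\lambda$. Using \eqref{slow} again, we obtain the pointwise bounds
\begin{equation}\label{pointwise}
|f|\lesssim_j\lambda^{-j}\,G\,(G+\Lambda)^{j-1}~,\qquad j\geq1~.
\end{equation}

Divide the torus into cubes of side $1/N$. By \eqref{slow}, $u_N^*$ is comparable to a function $a_N$ which, at each time, is constant on these cubes and takes values in $\{0\}\cup2^{\mathbb Z}$. Where $\max_{N\leq\Lambda}Na_N<\Lambda$, taking $j$ large in \eqref{pointwise} gives $f=O(\lambda^{-\infty})$. We partition the remaining points $(t,x)$ according to three dyadic numbers:
\begin{itemize}
\item the smallest $N\leq\Lambda$ that maximizes $Na_N(t,x)$;
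\item the value $A=a_N(t,x)$;
\item the number $w\geq1$ such that $a_N(t,\cdot)=A$ on at least $w$ and fewer than $2w$ cubes.
\end{itemize}
This yields $O(\log^3\lambda)$ sets. Fix a non-empty one, call it $S$, and put $v=\GG\widetilde\Pi_\lambda(1_Sf)$. Since $f=\widetilde\Pi_\lambda f$, it is enough to estimate $v$.

\paragraph{Estimates for one piece:}
Write $\lambda=N^{1+\alpha}$ and $H=AN/\lambda$. From $\Lambda\leq NA\lesssim N^{1+b+\epsilon}$ we get, for large $\lambda$,
\begin{equation}
0\leq\alpha\leq b+O(\epsilon)~,\qquad H\gtrsim\lambda^{-\epsilon}~.
\end{equation}
By \eqref{pointwise} with $j=1$, we have $|f|\lessapprox H$ on $S$. Let $L/N$ be the measure of the set of times at which the cube count above lies in $[w,2w)$. Then $L\leq N$, we may assume $L>0$, and
\begin{equation}\label{count}
A\,L^{1/q}w^{1/r}\lesssim\|u_N\|_{q,r;N}
\end{equation}
for all $q,r$. The estimates \eqref{strichartz}, \eqref{cubes} and \eqref{holder} give
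\begin{equation}\label{piece}
\|v\|_{E,\lambda}\lessapprox HN^{-2+4\alpha}\,Lw^{1/2}~,\qquad
\|v\|_{B,\lambda}\lessapprox HN^{-2+3.82\alpha}\,L^{0.64}w^{0.54}~.
\end{equation}

We now apply \eqref{count} to the brackets on the right-hand sides of
\begin{gather*}
Lw^{1/2}=\big(L^{1/2}w^{1/4}\big)^2~,\qquad
Lw^{1/2}\leq N^{1/3}\big(L^{1/2}w^{3/8}\big)^{4/3}~,\qquad
Lw^{1/2}\leq N\,\big(w^{1/2}\big)~,\\
L^{0.64}w^{0.54}\leq\big(L^{0.64/q_0}w^{0.64/r_0}\big)^{q_0}~.
\end{gather*}
The last inequality holds because $w\geq1$ and $0.64\,q_0/r_0>0.54$. A bracket raised to the power $\sigma\geq1$ produces a factor $A^{-\sigma}$, and $HA^{-\sigma}=H^{1-\sigma}N^{-\sigma\alpha}\lessapprox N^{-\sigma\alpha}$. It follows that $\|v\|_{E,\lambda}\lessapprox N^{F_i}$ for $i=1,2,3$ and $\|v\|_{B,\lambda}\lessapprox N^{F_4}$, where
\begin{equation}
\begin{aligned}
F_1&=2e-2+2\alpha~,&\qquad F_2&=\tfrac43e-\tfrac53+\tfrac83\alpha~,\\
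F_3&=e-1+3\alpha~,& F_4&=2.15\,b-2+1.67\,\alpha~.
\end{aligned}
\end{equation}
We sum over the pieces, use $\|v\|_{B,\lambda}\leq\|v\|_{E,\lambda}$, and let $\epsilon\to0$. The result is
\begin{align}
e&\leq\max\Big\{e-1,\ \max_{0\leq\alpha\leq b}\frac{\min(F_1,F_2,F_3)}{1+\alpha}\Big\}~,\label{ine}\\
b&\leq\max\Big\{e-1,\ \max_{0\leq\alpha\leq b}\frac{\min(F_2,F_4)}{1+\alpha}\Big\}~.\label{inb}
\end{align}

\paragraph{The contradiction:}
By \eqref{ine} there is an $\alpha\in[0,b]$ with $e(1+\alpha)\leq F_i$ for $i=1,2,3$. These inequalities read
\begin{equation}
(e-2)(\alpha-1)\leq0~,\qquad(3\alpha-1)\,e\leq8\alpha-5~,\qquad(3-e)\,\alpha\geq1~.
\end{equation}
If $\alpha<1$, the first one gives $e\geq2$, which contradicts the third. If $\alpha=1$, the second gives $e\leq3/2$. If $\alpha>1$, the first gives $e\leq2$. Since $b\geq\alpha$, in both possible cases we have
\begin{equation}
e\leq2~,\qquad b>e-1~.
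\end{equation}

Now \eqref{inb} provides another $\alpha\in[0,b]$ with $b(1+\alpha)\leq\min(F_2,F_4)$. Using $e\leq2$, we obtain
\begin{equation}\label{last}
\big(\tfrac83-b\big)\,\alpha\geq b-1~,\qquad Q(\alpha):=(b-1.67)\,\alpha+2-1.15\,b\leq0~.
\end{equation}
If $b\leq1.67$, then $Q(\alpha)\geq Q(b)=b^2-2.82\,b+2$. This is positive because $2.82^2<8$. If $b>1.67$, then $8/3-b<1$, so the first inequality in \eqref{last} gives $\alpha\geq b-1$. Thus $Q(\alpha)\geq Q(b-1)=b^2-3.82\,b+3.67$. This is positive because $3.82^2<4\cdot3.67$.

Both cases contradict \eqref{last}, so $u$ is bounded. Together with Section \ref{sec:prelim}, this proves

\begin{theo}\label{thm:regular}
Let $M$ be a globally hyperbolic Lorentzian manifold of dimension $m\leq11$ and let $\rho$ be tame. Then $\mathrm{data}_\Sigma:\Sol(M)\to R^\Sigma\times R^\Sigma$ is an isomorphism in the Cahiers topos for every Cauchy surface $\Sigma$. In particular, all smooth data for the sine-Gordon equation on $M$ have global smooth solutions.
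\end{theo}

\begin{rem}
We never used that the field has only one component. The theorem holds with the same proof for smooth $\rho:\bbR^n\to\bbR^n$ with bounded derivatives of all positive orders. This includes the class of systems considered in \cite{Tao}.
\end{rem}

\section{\label{sec:radial}Radial waves in eleven space dimensions}

We now consider radial functions on Minkowski spacetime $\bbR^{1+11}$. Put $r=|x|$, $\xi=t+r$ and $\eta=t-r$. The equation $\square z=F$ becomes
\begin{equation}\label{null}
4\,\partial_\xi\partial_\eta y+20\,r^{-2}y=r^5F~,\qquad y:=r^5z~.
\end{equation}

\paragraph{Free waves:}
Averaging the plane waves $g(t+x\cdot\omega)$ over unit vectors $\omega$ gives
\begin{equation}\label{free}
\UU[g]=c_0\,r^{-9}\int_\eta^\xi g(s)\,(\xi-s)^4(s-\eta)^4\,\dd s~,\qquad\UU[1]=1~.
\end{equation}
Every smooth radial free wave on a double cone $\{-T\leq\eta\leq\xi\leq0\}$ has this form, with $g$ its restriction to the axis. On compact subsets of $\{r>0\}$, the map $\UU$ is bounded from $C^2$ to $C^7$. If $g$ is bounded and supported in $[-C_0,0]$, then $\UU[g]$ is $O((1+r)^{-5})$ and vanishes for $\xi\leq-C_0$.

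Let $h_g(r)$ and $a_g(r)$ be the restrictions of $\UU[g]$ and $\partial_\xi\UU[g]$ to the cone $\xi=0$. From \eqref{free} and \eqref{null} one obtains
\begin{equation}\label{trace}
(r^9h_g)^{(5)}=c_1\,r^4g(-2r)~,\qquad r^5a_g(r)=10\int_0^rs^3\,\big(h_g(s)-h_g(r)\big)\,\dd s~,
\end{equation}
with a constant $c_1>0$.

\paragraph{Retarded solutions:}
The Riemann function of \eqref{null} is expressed by the Legendre polynomial $\mathrm P_4$. The retarded solution is
\begin{equation}\label{riemann}
y(\xi,\eta)=\frac14\int_{\eta\leq\xi'\leq\xi,\ \eta'\leq\eta}\mathrm P_4\Big(1-\frac{(\xi-\xi')(\eta-\eta')}{2rr'}\Big)\,r'^5F(\xi',\eta')\,\dd\xi'\dd\eta'~.
\end{equation}
The argument of $\mathrm P_4$ lies in $[-1,1]$, and its first derivatives in $\xi,\eta$ are $O(1/r+1/r')$. The part of the integration domain where $r'\leq\ell$ has area $O(\ell\min(r,\ell))$. Hence, if $F$ vanishes for $r'>\ell$ in that domain,
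\begin{equation}\label{crude}
|y|/r+|\partial_\xi y|+|\partial_\eta y|\lesssim\ell^6\,\|F\|_{L^\infty}~.
\end{equation}
On the axis, the fundamental solution gives
\begin{equation}\label{axis}
z(t,0)=\sum_{j=0}^4\gamma_j\,\partial_t^j\int_0^\infty r^{j+1}F(t-r,r)\,\dd r~,
\end{equation}
with constants $\gamma_j$ and $\gamma_4\neq0$.

\paragraph{A family of pulses:}
For $\theta\in\bbR^5$ and $\rho\in C_c^\infty(\bbR)$, define
\begin{equation}\label{pulse}
P_\theta(x):=x^6+\sum_{j=0}^4\theta_jx^j~,\qquad
g_\theta(\tau):=-\gamma_4\int_\bbR\rho^{(4)}\big(P_\theta(x)-\tau\big)\,\dd x~.
\end{equation}
The function $g_\theta$ is smooth and vanishes for very negative $\tau$. In Appendix \ref{app} we construct $\rho$ and $\theta_*$ such that $g_*:=g_{\theta_*}$ and $h_*:=h_{g_*}$ have three properties. The first two are:
\begin{itemize}
\item[(I)] $h_*(0)>0$ and $\lim_{r\to\infty}r^5h_*(r)>0$.
\item[(II)] The only zeros of $h_*$ are two simple ones in $(1/4,1)$ and one of order six at $r=1$. Moreover, $h_*^{(6)}(1)>0$ and $a_{g_*}(1)<0$.
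\end{itemize}
If $g$ is close to $g_*$ in $C^2$, then $h_g^{(5)}$ has a unique zero $r_g$ near $1$. Define $\Psi(g)\in\bbR^5$ by $\Psi_j(g)=h_g^{(j)}(r_g)/j!$ for $0\leq j\leq4$. Then $\Psi(g_*)=0$, and the third property is:
\begin{itemize}
\item[(III)] The derivative of $\psi(\theta):=\Psi(g_\theta)$ at $\theta_*$ is invertible.
\end{itemize}

\section{\label{sec:blowup}Breakdown in dimension at least twelve}

Fix $\rho$ and $\theta_*$ with properties (I)--(III). Choose $C_1$ with $\supp\rho\subseteq[1-C_1,C_1-1]$, and $C_0>0$ with $C_0>C_1-\min P_\theta$ for $\theta$ near $\theta_*$. Next we choose a small $\delta>0$. Finally, let $B$ be an open ball around $\theta_*$ so small that on its closure
\begin{equation}\label{ball}
\|g_\theta-g_*\|_{C^2(-\infty,0]}\leq\delta/2~,\qquad
|\psi(\theta)-\psi'(\theta_*)(\theta-\theta_*)|\leq\tfrac12\,|\psi'(\theta_*)(\theta-\theta_*)|~.
\end{equation}
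The scale $N$ will be large in terms of these choices, and $o(1)$ refers to uniform convergence as $N\to\infty$.

\paragraph{Stages:}
Let $u$ be a global smooth radial solution of \eqref{eom} and let $N^{1.4}\leq A\leq N^{1.6}$. Let $w$ be the free wave that has the same Cauchy data as $u$ at $t=-N^{-3/4}$. We define the \emph{profile}
\begin{equation}
g(\tau):=A^{-1}w(\tau/N,0)~,\qquad-2N^{1/4}\leq\tau\leq0~.
\end{equation}
We call $(N,A)$ a \emph{stage} of $u$ if $g=p+q$, where the pulse $p$ and the background $q$ satisfy
\begin{equation}\label{stage}
\supp p\subseteq[-C_0,0]~,\quad\|p-g_*\|_{C^2}\leq\delta~,\quad\|q\|_{C^2}\leq\delta~,\quad Aq\geq C_1~.
\end{equation}
With $\kappa=h_g^{(6)}(r_g)/6!>0$ and $a=-a_g(r_g)>0$, we associate to a stage the quantities
\begin{equation}\label{next}
\theta_j:=A\,(\kappa A)^{-j/6}\,\Psi_j(g)~,\qquad N':=aAN~,\qquad A':=r_g^5\,a^4\kappa^{-1/6}N^{-2}A^{23/6}~.
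\end{equation}

We claim that, if $\theta\in\overline B$ and $N$ is large, then $(N',A')$ is again a stage, and its profile satisfies
\begin{equation}\label{claim}
g'=g_\theta+o(1)\quad\text{in }C^2~.
\end{equation}
Here and below, primes on $N,A,g,p,q$ label the next stage. The map $\alpha\mapsto(23\alpha/6-2)/(1+\alpha)$ sends $[1.4,1.6]$ into its interior, so $A'$ has the required size. The next three paragraphs prove the rest of the claim.

\paragraph{The solution near the cone:}
Multiply the coordinates by $N$. In the region $\{\xi\leq0,\ t\geq-N^{1/4}\}$ we have
\begin{equation}
u=AU+z~,\qquad U=\UU[g]~,\qquad\square z=-N^{-2}\rho(u)~,
\end{equation}
where $z$ has zero data at $t=-N^{1/4}$. By \eqref{crude}, $y=r^5z$ obeys
\begin{equation}\label{z1}
|y|/r+|\partial_\xi y|+|\partial_\eta y|\lesssim N^{-1/2}~.
\end{equation}

Let $S$ be the part of this region where $\xi\geq-\delta$. Formula \eqref{free} gives $|\UU[p]-h_*(r)|\lesssim\delta\,(1+r)^{-5}$ on $S$, and $A\,\UU[q]\geq C_1$. Using (I), (II) and \eqref{z1}, we can locate the points of $S$ where $\rho(u)\neq0$:
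\begin{itemize}
\item There are none with $r\geq2$, since $u>C_1-1$ there.
\item For $r\leq1/4$ we have $U\gtrsim1$. Such a point requires $|z|\gtrsim A$, and hence $r\leq\delta/8$. We call these points \emph{inner sources}.
\item For $1/4\leq r\leq2$ such a point requires $|U|\lesssim1/A$. Since $U$ is $O(\delta)$-close to $\UU[g_*]$ in $C^7$, the point lies near one of the three zeros of $h_*$.
\end{itemize}

On $S\cap\{r\geq1/4\}$ we further have
\begin{equation}\label{zj}
|\partial_\xi^jy|\lesssim N^{-1/2}A^{j-1}~,\qquad1\leq j\leq6~.
\end{equation}
The case $j=1$ is \eqref{z1}. If \eqref{zj} holds up to order $j$, then $\partial_\xi^j\rho(u)$ is $O(A^j)$ and supported in $r\leq2$, while $\partial_\xi^j(r^{-2}y)=O(N^{-1/2}A^{j-1}r^{-2})$. We differentiate \eqref{null} $j$ times in $\xi$ and integrate in $\eta$ from the initial slice, near which $y$ vanishes in $S$. This gives the next order.

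By the chain rule, on $S\cap\{1/4\leq r\leq2\}$ it follows that
\begin{equation}\label{chain}
\partial_\xi^j\rho(u)=(A\,\partial_\xi U)^j\rho^{(j)}(u)+O(A^{j-1})~,\qquad1\leq j\leq6~,
\end{equation}
where the remainder is supported in $\{|u|\leq C_1\}$.

\paragraph{The new pulse:}
Let $\chi(r)$ be smooth, equal to $0$ for $r\leq1/8$ and to $1$ for $r\geq1/4$. Put $\widetilde w=AU+\widetilde z$, where $\square\widetilde z=-N^{-2}\chi\rho(u)$ with zero data at $t=-N^{1/4}$. Then $\widetilde w$ is a free wave on $\{\eta\geq-\delta,\ \xi\leq0\}$. For $-\delta\leq\xi\leq0$, formula \eqref{axis} gives
\begin{equation}
\widetilde w(\xi,0)=A\,g(\xi)+I_1(\xi)+I_2(\xi)~,
\end{equation}
where $I_1$ comes from the neighborhood of $r=1$ and $I_2$ from the two simple zeros. We evaluate the integrals in the variable $\eta$.

Near a simple zero we have $|\partial_\eta U|\gtrsim1$, so the integrand is supported on an $\eta$-set of measure $O(1/A)$. Into the main term of \eqref{chain} we insert
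\begin{equation}
\rho^{(j)}(u)=\frac{\partial_\eta\big(\rho^{(j-1)}(u)\big)-\rho^{(j)}(u)\,\partial_\eta z}{A\,\partial_\eta U}
\end{equation}
and integrate by parts. By \eqref{z1} this gains another factor $1/A$. Hence
\begin{equation}\label{I2}
|\partial_\xi^lI_2|\lesssim N^{-2}A^{2+l}=o(A^{1+l})~,\qquad l=0,1,2~.
\end{equation}

Near $r=1$ we use the variables $\tau=aA\xi$ and $x=(\kappa A)^{1/6}(-\eta/2-r_g)$. In this neighborhood, $-\partial_\xi U$ and $h_g^{(6)}$ are bounded below by positive constants. Since $\theta\in\overline B$, Taylor's formula gives $u\geq c\,(|\tau|+x^6)-C$. Thus only a bounded set of $(\tau,x)$ contributes, and on this set
\begin{equation}
u=P_\theta(x)-\tau+o(1)~,\qquad\partial_\xi U=-a+o(1)~,\qquad r=r_g+o(1)~.
\end{equation}
By \eqref{chain}, the term $j=4$ of \eqref{axis} dominates. Comparing with \eqref{pulse} and \eqref{next}, we find
\begin{equation}
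p'(\tau):=I_1\big(\tau/(aA)\big)/A'=g_\theta(\tau)+o(1)\quad\text{in }C^2~,\qquad\supp p'\subseteq[-C_0,0]~.
\end{equation}

Define $q'(\tau):=(Ag+I_2)\big(\tau/(aA)\big)/A'$. Since $g_*(0)=h_*(0)>0$, the bound \eqref{I2} shows that $A'q'\gtrsim A$ and $\|q'\|_{C^2}\lesssim A/A'=o(1)$. Hence $p'$ and $q'$ satisfy \eqref{stage} at the new scale. It remains to identify $p'+q'$ with the profile $g'$.

\paragraph{The inner sources die out:}
In the present coordinates, $g'$ is defined by the Cauchy data of $u$ at $t=-T'$, where $T'=NN'^{-3/4}=o(1)$. Let
\begin{equation}
D:=\{\eta\geq-\delta,\ \xi\leq0,\ t\leq-T'\}~.
\end{equation}
By the support and decay properties of \eqref{free}, the contribution of $p'$ to $\widetilde w$ on $D$ is $O(A'N'^{-5/4})=O(N'^{\,0.35})$. This is $o(A)$ because $A\gtrsim N'^{\,7/12}$. Therefore $\widetilde w\gtrsim A$ on $D$.

For $s\geq-\delta$, let $\ell(s)$ be the supremum of $r$ over all inner sources with $\xi\geq s$ and $t\leq-T'$, or zero if there are none. This function is non-increasing, and $\ell(-\delta)\leq\delta/8$.

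Consider an inner source with $\xi\geq s+2\ell(s)$ and $t\leq-T'$. It has $\eta\geq s$ and thus lies in $D$. By \eqref{riemann}, the value of $u-\widetilde w$ at this point depends only on inner sources with $\xi'\geq s$ and $t'\leq-T'$. Since $|u|\leq C_1$ at the point, \eqref{crude} gives
\begin{equation}
A\lesssim|u-\widetilde w|\lesssim N^{-2}\,\ell(s)^6\,r^{-4}~.
\end{equation}
For large $N$ this forces $r\leq\ell(s)/2$. We have shown that $\ell(s+2\ell(s))\leq\ell(s)/2$. Iterating from $s=-\delta$ gives $\ell(-\delta/2)=0$.

Using \eqref{riemann} once more, we get $u=\widetilde w$ on $D\cap\{\eta\geq-\delta/2\}$. The two functions therefore have the same Cauchy data on $\{t=-T',\ r\leq T'\}$. Hence $g'=p'+q'$, which proves the claim. In the original coordinates, we have also shown that
\begin{equation}\label{large}
u\big(-N'^{-3/4},0\big)\gtrsim A~.
\end{equation}

\paragraph{Choice of the initial data:}
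Fix a large $N_1$ and put $A_1=N_1^{3/2}$. For $\theta^0\in\overline B$, take the Cauchy data of $A_1\UU[g_{\theta^0}](N_1t,N_1r)$ at $t=-N_1^{-3/4}$. Multiply them by a fixed radial cutoff equal to $1$ on the unit ball, and add the constant $C_1$ to the initial position.

Suppose that all these data have global smooth solutions. The solutions are then radial and depend continuously on $\theta^0$ in $C^\infty$. Each has the stage $(N_1,A_1)$, with profile $g_{\theta^0}+C_1/A_1$.

As long as $\theta^0,\dots,\theta^n\in\overline B$, the claim provides a stage $(N_{n+1},A_{n+1})$. Its parameter $\theta^{n+1}$, defined by \eqref{next}, is continuous in $\theta^0$. By \eqref{next} and \eqref{claim},
\begin{equation}\label{expand}
\theta^{n+1}-\theta_*=D_n\,\big(\psi(\theta^n)+o(1)\big)~.
\end{equation}
Here $D_n$ is a diagonal matrix, continuous in $\theta^0$, whose entries are $\gtrsim A_1^{1/3}$. The error is small uniformly in $n$. In particular, by \eqref{ball}, $\theta^n\in\partial B$ implies $\theta^{n+1}\notin\overline B$.

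Let $\Omega_n$ be the open set of those $\theta^0$ for which $\theta^0,\dots,\theta^n\in B$. Then $\theta^{n+1}$ is defined on $\overline{\Omega_n}$, and $\theta^n$ maps $\partial\Omega_n$ into $\partial B$. By \eqref{expand} and \eqref{ball}, the map $\theta^{n+1}-\theta_*$ is homotopic to $\psi'(\theta_*)(\theta^n-\theta_*)$ through maps without zeros on $\partial\Omega_n$. Excision and homotopy invariance of the Brouwer degree give
\begin{equation}
\deg(\theta^{n+1},\Omega_{n+1},\theta_*)=\deg(\theta^{n+1},\Omega_n,\theta_*)=\pm\deg(\theta^n,\Omega_n,\theta_*)~.
\end{equation}
The degree for $n=0$ is $1$, so no $\Omega_n$ is empty.

The nested compact sets $\overline{\Omega_n}$ thus have a common point. The corresponding solution has stages with $N_n,A_n\to\infty$. By \eqref{large} it is unbounded near the origin, a contradiction.

Subtracting $C_1$ from the field and translating $\rho$ accordingly makes the data compactly supported. For $d>11$, we extend the data so that they do not depend on the additional variables. By uniqueness, a global smooth solution would not depend on them either. We have proved

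\begin{theo}\label{thm:blowup}
There exist $\rho\in C_c^\infty(\bbR)$, vanishing near zero, and radial data in $C_c^\infty(\bbR^{11})$ for which \eqref{eom} has no global smooth solution on $\bbR^{1+11}$. For this $\rho$, the Cauchy problem is not well-posed on Minkowski spacetime of any dimension $m\geq12$.
\end{theo}

\section{\label{sec:conclusion}Concluding remarks}

For tame interactions and $m\leq11$, Theorem \ref{thm:regular} identifies the solution space of \cite{BS} with a linear space of initial data, without any assumption on the geometry of $M$ at infinity. The interaction in Theorem \ref{thm:blowup} has a bounded potential, and its finite energy solutions exist globally. What fails there is only the propagation of smoothness, but this is what the definition of $\Sol(M)$ requires.

Our threshold is sharp for the class of tame interactions. We have not determined the threshold of each individual member of this class. In particular, the results above do not decide the sine-Gordon equation for $m\geq12$. For $\rho=\sin$, the analogue of \eqref{pulse} is a single harmonic, so the freedom used in Appendix \ref{app} to reproduce a contact of order six is not available.

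\appendix

\section{\label{app}Construction of the interaction}

\paragraph{The polynomial:}
Choose $\theta_*$ such that $P_{\theta_*}$ has five distinct real critical points $x_k$, with critical values $0=v_1<\dots<v_5$ whose gaps exceed $5$. To do so, take a monic sextic with five real critical points and distinct critical values. Translate it to remove the fifth power, rescale it as $s^6P(x/s)$ with $s$ large, and add a constant. Since $\partial v_k/\partial\theta_j=x_k^j$ is a Vandermonde matrix, the critical values are local coordinates near $\theta_*$.

Let $\mu_\theta$ be the density of the push-forward of Lebesgue measure under $P_\theta$, and put $\mu=\mu_{\theta_*}$. Then
\begin{equation}\label{abel}
g_\theta(\tau)=-\gamma_4\int\rho^{(4)}(y-\tau)\,\mu_\theta(y)\,\dd y~.
\end{equation}
The density $\mu_\theta$ is smooth away from the $v_k$. By the Morse lemma, near $v_k$ it is a smooth function plus $(y-v_k)_\pm^{-1/2}$ times a positive smooth function. Both functions depend smoothly on $\theta$.

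\paragraph{Properties (I) and (II):}
Choose a smooth function $h$ on $[0,\infty)$ with $h(0)=1$ and $h=r^{-5}$ for $r\geq2$. We require that its only zeros are simple ones at $1/3$ and $2/3$ and one of order six at $1$. By making $h$ sufficiently negative between the simple zeros, we arrange $\int_0^1s^3h(s)\,\dd s<0$.

The first formula in \eqref{trace} defines a smooth $g$ on $(-\infty,0]$, vanishing for $\tau\leq-4$, with $h_g=h$. The second formula gives $a_g(1)<0$.

Extend $g$ smoothly to $\tau\leq1/2$ and consider the equation $g_{\theta_*}=g$ on this half-line. We look for $\rho^{(4)}$ on $[-1/2,\infty)$, vanishing on $[4,\infty)$. Then \eqref{abel} involves $\mu$ only on $[0,9/2]$, where it is $y^{-1/2}$ times a positive smooth function. This is an Abel equation. Taking half a derivative turns it into a Volterra equation of the second kind with smooth kernel, which has a smooth solution.

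Integrate this solution four times from $+\infty$ and cut it off within $(-1/2,0)$. We obtain $\rho\in C_c^\infty(\bbR)$ with $g_{\theta_*}=g$ for $\tau\leq0$. Thus (I) and (II) hold.

\paragraph{Property (III):}
Let $\mathcal V$ be the span of the functionals $L_i(g)=h_g^{(i)}(1)$, $0\leq i\leq5$. Regard them as distributions in the variable $\sigma=-\tau$. By \eqref{free}, $L_i$ is supported in $[0,2]$ and is polynomial in the interior. Its leading singularity at $\sigma=2$ is a non-zero multiple of the $i$-th derivative of $(2-\sigma)_+^4$. For $0\neq L\in\mathcal V$, let $\operatorname{ord}L$ be the largest index $i$ that occurs in $L$.

Put $\mu_k=\partial\mu_\theta/\partial v_k$ at $\theta_*$. We claim that, for elements of $\mathcal V$, a relation
\begin{equation}\label{indep}
L*\mu+\sum_{k=2}^5L^{(k)}*\mu_k=0
\end{equation}
is possible only if $L$ and all $L^{(k)}$ vanish. We compare singularities at the points $v_l+2$, none of which is a critical value. For non-zero $L$, the leading singularity of $L*\mu$ at each of these points has exponent $9/2-\operatorname{ord}L$. For non-zero $L^{(k)}$, the exponent of $L^{(k)}*\mu_k$ is exactly $7/2-\operatorname{ord}L^{(k)}$ at $v_k+2$, and at least $9/2-\operatorname{ord}L^{(k)}$ at the other points.

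Suppose that some $L^{(k)}$ is non-zero, and choose one of largest order. Cancellation at $v_k+2$ forces $L\neq0$ and $\operatorname{ord}L>\operatorname{ord}L^{(k)}$. But then nothing cancels the leading singularity of $L*\mu$ at $v_1+2$. Hence all $L^{(k)}$ vanish, and then so does $L$.

By \eqref{abel}, $L(g_\theta)=-\gamma_4\langle L*\mu_\theta,\rho^{(4)}\rangle$. All distributions in \eqref{indep} vanish near $-\infty$, so their fourth derivatives satisfy no relation either. The following linear functionals of $\rho$ are therefore independent:
\begin{equation}
L_i(g_{\theta_*})\quad(0\leq i\leq5)~,\qquad
\partial_{v_k}L_i(g_\theta)\big|_{\theta_*}\quad(0\leq i\leq4,\ 2\leq k\leq5)~.
\end{equation}
Perturbing $\rho$ in a suitable finite-dimensional subspace of $C_c^\infty(\bbR)$, we can keep the first six equal to zero and change the others by any prescribed small amounts. Such perturbations preserve (I) and (II).

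Since $h_*^{(i+1)}(1)=0$ for $i\leq4$, the variation of $r_g$ does not contribute to $\psi'(\theta_*)$. We can thus vary freely the derivatives of $\psi$ in the directions $\partial_{v_2},\dots,\partial_{v_5}$. As a fifth direction take $\partial_{\theta_0}=\sum_k\partial_{v_k}$, which translates the pulse in time. In this direction
\begin{equation}
\partial_{\theta_0}\psi_0(\theta_*)=-\partial_t\,\UU[g_*]\big|_{t=-1,\,r=1}=-a_{g_*}(1)\neq0~,
\end{equation}
where we used $h_*'(1)=0$. Hence we can choose an arbitrarily small perturbation for which the five derivatives are linearly independent. Indeed, let $\omega_1$ be the unperturbed derivative in the fifth direction, and complete it to a basis by vectors $\omega_2,\dots,\omega_5$ with vanishing component $i=0$. Perturb $\rho$ in a direction that changes $\partial_{v_k}\psi$ by $s\,\omega_k$. We can choose this direction so that it also leaves $\partial_{\theta_0}\psi$ unchanged: once $L_0,\dots,L_5$ vanish on $g_{\theta_*}$, \eqref{trace} shows that this vector is a fixed multiple of $a_{g_*}(1)$, and the argument for \eqref{indep} still applies when $L$ also contains the functional $g\mapsto a_g(1)$. That functional has a kernel which is polynomial on $(0,2)$ and vanishes to order four at $\sigma=2$, and it is independent of the $L_i$ by \eqref{trace}. The order of a non-zero combination is then read off from its leading singularity at $\sigma=2$, and may be negative.

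The determinant of the five derivatives is now a polynomial of degree four in $s$ with non-zero leading coefficient. It is therefore non-zero for small $s\neq0$, which gives (III).

\end{document}
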